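\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\cov{{\rm cov}}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Classification of spherical covariance representations]
{Classification of spherical\\ covariance representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov and Duggal expressed the covariance under the uniform distribution on
$\S^{n-1}$ through spherical gradients and a mixing measure of mass between
$1/(n-1)$ and $1/(n-2)$. For $n\ge3$, we find all such representations for all
probability measures on the sphere. One exists if and only if the measure is a
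point mass or the law of the direction of a shifted standard normal vector. The
mixing measure is then unique and positive. In the uniform case its mass equals
$\int_0^\infty u\,(\cosh u)^{1-n}\,du<1/(n-5/3)$. The circle, where both the
characterization and the uniqueness fail, is treated separately.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $\mu$ be a Borel probability measure on the unit sphere
$\S^{n-1}\subset\R^n$, $n\ge2$, and let $\nabla_\S$ denote the spherical
gradient, viewed as a vector in $\R^n$. A finite signed measure $\nu$ on
$\S^{n-1}\times\S^{n-1}$ will be called a \emph{mixing measure} for $\mu$ if
\begin{equation}\label{rep}
\cov_\mu(f,g)=\int_{\S^{n-1}}\int_{\S^{n-1}}
\ip{\nabla_\S f(x)}{\nabla_\S g(y)}\,d\nu(x,y)
\end{equation}
for all smooth functions $f,g$ on the sphere.

The corresponding identity on $\R^n$, $n\ge2$, is completely understood. For
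the standard Gaussian measure it goes back to Houdr\'e and P\'erez-Abreu
\cite{H-P} and to Ledoux (see \cite{B-D1} for the history). Its mixing measure
is unique, as one sees by taking Fourier transforms. Bobkov, G\"otze and
Houdr\'e \cite{B-G-H} proved that the identity forces the underlying measure to
be Gaussian with a scalar covariance matrix.

The spherical problem was introduced by Bobkov and Duggal \cite{B-D1}. Their
main theorem gives a positive mixing measure $\nu_n$ for the uniform
distribution $\sigma=\sigma_{n-1}$. It has marginals $c_n\sigma$, where
\begin{equation}\label{old}
\frac1{n-1}<c_n<\frac1{n-2}\qquad(n\ge3),
\end{equation}
and a density $\psi_n(\ip xy)$ with respect to $\sigma\otimes\sigma$, given by
a triple integral. They also showed, with an example on the circle, that a
mixing measure need not be unique. One is thus led to ask which mixing measures
$\sigma$ has, how small their mass can be, and which other measures $\mu$
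satisfy \eqref{rep}. We answer these questions for every $n\ge3$.

\begin{theorem}\label{T1}
For $n\ge3$, the measure $\nu_n$ is the only mixing measure for $\sigma_{n-1}$.
For all $n\ge2$, its density and mass are
\begin{gather}
\psi_n(\alpha)=\int_0^1t^{n-2}\,G(t\alpha)\,dt,\qquad
G(\alpha)=(1-\alpha^2)^{-\frac{n-1}2}\int_{-1}^\alpha(1-u^2)^{\frac{n-3}2}\,du,
\label{dens}\\
c_n=\int_0^\infty\frac{u\,du}{(\cosh u)^{n-1}}.\label{mass}
\end{gather}
Moreover,
\begin{equation}\label{new}
\frac1{n-1}+\frac2{3(n-1)^2}<c_n<\frac1{n-5/3}.
\end{equation}
\end{theorem}

No positivity, invariance or absolute continuity is assumed in the uniqueness
statement. Hence \eqref{mass} is the only possible value of the constant when
$n\ge3$; for example, $c_3=\log2$. The two bounds in \eqref{new} improve those
in \eqref{old} and differ by $O(n^{-3})$, so the number $5/3$ is best possible.
In particular, $n-2$ may be replaced by $n-5/3$ in the deviation inequality of
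\cite[Theorem 1.3]{B-D1}.

We turn to general measures. Let $Z$ be a standard normal random vector in
$\R^n$. For $a\in\R^n$, the law $\rho_a$ of $(a+Z)/|a+Z|$ is known as an
(isotropic) \emph{projected normal distribution}; thus $\rho_0=\sigma$. With a
pole $\xi\in\S^{n-1}$ we associate the hemisphere and the longitude
$$
H_\xi=\{x\in\S^{n-1}:\ip\xi x>0\},\qquad
\pi_\xi(x)=\frac{x-\ip\xi x\,\xi}{|x-\ip\xi x\,\xi|},
$$
where $\pi_\xi(\pm\xi)=0$.

\begin{theorem}\label{T2}
For a probability measure $\mu$ on $\S^{n-1}$, $n\ge3$, the following
properties are equivalent:

$a)$ $\mu$ has a mixing measure;

$b)$ for $\sigma$-almost every $\xi$, the event $H_\xi$ and the map $\pi_\xi$
are independent under $\mu$;

$c)$ $\mu$ is a point mass, or $\mu=\rho_a$ for some $a\in\R^n$.

\noindent
In this case the mixing measure is unique. It is zero for a point mass, and it
is the positive measure \eqref{nua} for $\rho_a$.
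\end{theorem}

The applications in \cite{B-D1} depend on the marginals of $\nu_n$ being
proportional to $\sigma$. This property singles out the uniform distribution.

\begin{corollary}\label{C}
Let $n\ge3$, and suppose that $\mu$ is not a point mass. If $\mu$ has a mixing
measure whose first marginal is a multiple of $\mu$, then $\mu=\sigma_{n-1}$.
\end{corollary}

The restriction $n\ge3$ is necessary. On the circle $a)$ and $b)$ are still
equivalent, but they hold for an infinite-dimensional family of measures
(Section 11).

The implication $c)\Rightarrow a)$ is the argument of \cite{B-D1} applied to a
shifted Gaussian measure. The main work lies in the uniqueness and in
$b)\Rightarrow c)$. The latter is a directional counterpart of the theorem of
Kac \cite{K} on random vectors whose coordinates are independent in every
orthonormal basis; see also Berk \cite{Be}. The threshold $n\ge3$ also appears
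in a theorem of Letac \cite{L}, who characterized normal vectors by independent
components and a uniformly distributed direction. In those results independence
is assumed for a random vector in $\R^n$. In $b)$ no radial variable is given,
and characteristic functions do not apply directly. We show instead that, for
$n=3$, property $b)$ forces a non-degenerate $\mu$ to have a bounded density.
It then yields a system of differential equations on the orthogonal group,
which can be solved. Higher dimensions follow by projection.

The sections are arranged in this order.

\medskip
1. Introduction

2. Projected normal distributions

3. Random pairs of directions

4. Uniqueness of the mixing measure

5. Proof of Theorem 1.1

6. From the covariance to independence

7. Existence of a bounded density

8. Differentiation along rotations

9. Proof of Theorem 1.2 for $n=3$

10. Proof of Theorem 1.2 for $n\ge4$

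11. Covariance representations on the circle

\section{{\bf Projected normal distributions}}

Fix $a\in\R^n$, $n\ge2$. With independent standard normal vectors $Z,Z'$, put
$$
X=a+Z,\qquad Y_t=a+tZ+sZ',\qquad s=\sqrt{1-t^2},\quad 0<t<1.
$$
The Gaussian covariance identity \cite{B-G-H} states that, for bounded smooth
functions $u,v$ on $\R^n$ with bounded gradients,
\begin{equation}\label{gauss}
\cov(u(X),v(X))=\int_0^1\E\,\ip{\nabla u(X)}{\nabla v(Y_t)}\,dt.
\end{equation}
Define a positive measure $\nu^a$ on $\S^{n-1}\times\S^{n-1}$ by
\begin{equation}\label{nua}
\int h\,d\nu^a=\int_0^1\E\,\frac1{|X|\,|Y_t|}\,
h\Big(\frac X{|X|},\frac{Y_t}{|Y_t|}\Big)\,dt.
\end{equation}
For $a=0$ this is the measure $\nu_n$ of \cite{B-D1}.

\begin{proposition}\label{P2}
The measure $\nu^a$ is finite and is a mixing measure for $\rho_a$. If
$a\ne0$, its first marginal is not a multiple of $\rho_a$.
\end{proposition}

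\begin{proof}
From $|x|^{-1}=\sqrt{2/\pi}\int_0^\infty e^{-u^2|x|^2/2}\,du$ we get
$$
\E\,\frac1{|b+sZ|}=\sqrt{\frac2\pi}\int_0^\infty(1+s^2u^2)^{-n/2}
\exp\Big\{-\frac{u^2|b|^2}{2(1+s^2u^2)}\Big\}\,du.
$$
This is a continuous, strictly decreasing function of $|b|$, bounded by
$s^{-1}\,\E\,|Z|^{-1}$. Therefore
$$
W(x)=\int_0^1\E\,\frac1{|tx+(1-t)a+sZ'|}\,dt
$$
is bounded and continuous, and the mass $\E\,W(X)/|X|$ of $\nu^a$ is finite.

Here and later, $\chi:\R\to[0,1]$ is a fixed smooth function equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$. Apply \eqref{gauss} to
$u(x)=\chi(|x|/\ep)f(x/|x|)$ and to the function $v$ built from $g$ in the same
way. As $\ep\to0$, the vector $|x|\,\nabla u(x)$ stays uniformly bounded and
tends to $\nabla_\S f(x/|x|)$. Dominated convergence gives \eqref{rep}.

With respect to $\rho_a$, the first marginal of $\nu^a$ has the continuous
density
$$
V(\theta)=\E\,W(R_\theta\theta)/R_\theta,
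$$
where $R_\theta>0$ has density proportional to
$r^{n-1}e^{-r^2/2+r\ip a\theta}$. Let $a\ne0$ and $\theta=a/|a|$. Then
$R_\theta$ stochastically dominates $R_{-\theta}$, since their likelihood ratio
is increasing. Also, for $r>0$, the function $W(r\theta)/r$ decreases and
$W(r\theta)<W(-r\theta)$. Hence
$V(\theta)\le\E\,W(R_{-\theta}\theta)/R_{-\theta}<V(-\theta)$. As $\rho_a$ has
full support, $V$ is not $\rho_a$-a.e.\ constant.
\end{proof}

\section{{\bf Random pairs of directions}}

If $\xi$ is uniform on $\S^{n-1}$ and $x$ is a unit vector, then $\ip\xi x$ has
density
$$
w(u)=\frac1B\,(1-u^2)^{\frac{n-3}2},\qquad
B=\int_{-1}^1(1-u^2)^{\frac{n-3}2}\,du.
$$
In Sections 3, 4 and 6 we assume $n\ge3$, so that $w$ is bounded, and $C$
denotes constants depending only on $n$.

Let $U$ be a random orthogonal matrix with the Haar distribution. For
$|u|\le1$, denote by $\lambda_u$ the law of $(U\xi_0,U\eta_0)$, where
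$\xi_0,\eta_0$ are any unit vectors with $\ip{\xi_0}{\eta_0}=u$. This measure
is symmetric in its two variables, and
$\sigma\otimes\sigma=\int_{-1}^1\lambda_u\,w(u)\,du$.

\begin{lemma}\label{L31}
For $|u|\le\frac12$, $x,y\in\S^{n-1}$ and $s,t>0$,
\begin{equation}\label{small}
\lambda_u\big\{(\xi,\eta):|\ip\xi x|\le s,\ |\ip\eta y|\le t\big\}
\le C\,(st)^{3/4}.
\end{equation}
Consequently, $\int|\ip\xi x\ip\eta y|^{-2/3}\,d\lambda_u\le C$.
\end{lemma}

\begin{proof}
The uniform distribution on $\S^{n-2}$ or $\S^{n-1}$ gives mass at most $Cr$ to
a Euclidean ball of radius $r$, and at most $C\sqrt r$ to a slab of width $r$.
Given $\xi$, we have $\eta=u\xi+\sqrt{1-u^2}\,\omega$ with $\omega$ uniform on
the unit sphere of $\xi^\perp$. So the conditional probability of
$|\ip\eta y|\le t$ is at most $C\sqrt{t/d(\xi)}$, where
$$
d(\xi)=\sqrt{1-\ip\xi y^2}\,\ge\,\frac1{\sqrt2}\,\min_\pm|\xi\pm y|.
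$$
Next,
$$
\sigma\{\xi:|\ip\xi x|\le s,\ d(\xi)\le r\}\le Csr.
$$
For $s\ge\frac12$ this follows from the bound for balls on $\S^{n-1}$. For
$s<\frac12$, condition on $\ip\xi x$ and apply that bound on an
$(n-2)$-dimensional sphere of radius at least $\sqrt3/2$. Summing over dyadic
ranges of $d(\xi)$, we bound the probability in \eqref{small} by $Cs\sqrt t$.
By symmetry it is also at most $Ct\sqrt s$, and the geometric mean gives
\eqref{small}. The last assertion follows by summing over dyadic $s$ and $t$.
\end{proof}

We also need a form of the classical injectivity of the Funk and hemispherical
transforms.

\begin{lemma}\label{L32}
For every spherical harmonic $Y$ of degree $d\ge0$ and every $\ep>0$,
$$
\int\frac{Y(\xi)}{\ip\xi x+i\ep}\,d\sigma(\xi)=\tau_d(\ep)\,Y(x),
\qquad x\in\S^{n-1},
$$
where $\tau_d(\ep)$ has a finite non-zero limit as $\ep\to0$.
\end{lemma}

\begin{proof}
By the Funk--Hecke formula \cite{G}, the equality holds with
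$\tau_d(\ep)=\int_{-1}^1(t+i\ep)^{-1}P_d(t)w(t)\,dt$. Here $P_d$ is the
orthogonal polynomial of degree $d$ for the weight $w$, with $P_d(1)=1$. It has
the parity of $d$ and simple zeros. For even $d$, therefore,
$\tau_d(\ep)\to-i\pi P_d(0)w(0)\ne0$. For odd $d$, the limit is $\int Qw\,dt$
with the polynomial $Q(t)=P_d(t)/t$. Since $P_d$ is orthogonal to
$(Q(t)-Q(0))/t$, we have $Q(0)\int Qw\,dt=\int Q^2w\,dt>0$.
\end{proof}

\section{{\bf Uniqueness of the mixing measure}}

On the sphere, logarithms of linear functions will play the role that
exponentials play on $\R^n$.

\begin{proposition}\label{P4}
A probability measure on $\S^{n-1}$, $n\ge3$, has at most one mixing measure.
\end{proposition}

\begin{proof}
Let $\kappa$ be a signed measure of total variation at most $1$ such that
\begin{equation}\label{zero}
\iint\ip{\nabla_\S f(x)}{\nabla_\S g(y)}\,d\kappa(x,y)=0
\end{equation}
for all smooth $f,g$. We must show that $\kappa=0$. Extending the inner product
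bilinearly, we may use complex-valued functions. For unit vectors $\xi,\eta$
and $0<\ep<\frac12$, take $f(x)=\log(\ip\xi x+i\ep)$ and
$g(y)=\log(\ip\eta y+i\ep)$. Then
$$
\nabla_\S f(x)=\frac{\xi+i\ep x}{\ip\xi x+i\ep}-x,\qquad
\nabla_\S g(y)=\frac{\eta+i\ep y}{\ip\eta y+i\ep}-y.
$$
Put
$$
K(\xi,\eta)=\iint\frac{d\kappa(x,y)}{(\ip\xi x+i\ep)(\ip\eta y+i\ep)},\qquad
M(\xi,\eta)=\iint\frac{d|\kappa|(x,y)}{|\ip\xi x+i\ep|\,|\ip\eta y+i\ep|}.
$$
In the inner product of the gradients, only the product of the two fractions
depends on both $\xi$ and $\eta$. Its numerator differs from $\ip\xi\eta$ by at
most $3\ep$. Thus \eqref{zero} gives
\begin{equation}\label{KA}
\big|\ip\xi\eta\,K(\xi,\eta)-A(\xi,\eta)\big|\le3\ep\,M(\xi,\eta)
\end{equation}
for a continuous function of the form $A(\xi,\eta)=A_1(\xi)+A_2(\eta)$.

Write $\|\cdot\|_u$ for the norm in $L^1(\lambda_u)$. Since
$|t+i\ep|\ge\ep^{1/3}|t|^{2/3}$, Lemma \ref{L31} and the boundedness of $w$
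yield
\begin{equation}\label{M}
\|M\|_u\le C\ep^{-2/3}\quad(|u|\le\tfrac12),\qquad
\iint M\,d\sigma\,d\sigma\le C\ep^{-2/3}.
\end{equation}
Using \eqref{KA} for orthogonal pairs, we get $\|A\|_0\le C\ep^{1/3}$.

This bound extends to every $u\in[-1,1]$. Given unit vectors with
$\ip{\xi_0}{\eta_0}=u$, choose a unit vector $\eta_1\perp\xi_0$. Since $n\ge3$,
there is a unit vector $\xi_1$ orthogonal to both $\eta_0$ and $\eta_1$. By the
form of $A$,
$$
A(U\xi_0,U\eta_0)=A(U\xi_0,U\eta_1)-A(U\xi_1,U\eta_1)+A(U\xi_1,U\eta_0).
$$
Each pair on the right has law $\lambda_0$, so
$\|A\|_u\le3\,\|A\|_0\le C\ep^{1/3}$.

Now \eqref{KA}, \eqref{M} and $|K|\le M$ give
$$
\|K\|_u\le C\ep^{-2/3}\min\{1,\ep/|u|\},\qquad|u|\le\tfrac12.
$$
On the set $|\ip\xi\eta|>\frac12$ we have $|K|\le2|A|+6\ep M$. Altogether,
$$
\iint|K|\,d\sigma\,d\sigma\le C\ep^{1/3}\log\frac1\ep\longrightarrow0
\qquad(\ep\to0).
$$
Integrate $K$ against a product $Y(\xi)Y'(\eta)$ of spherical harmonics. By
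Lemma \ref{L32}, we obtain $\iint Y(x)Y'(y)\,d\kappa=0$ in the limit. Such
products span a dense subspace of $C(\S^{n-1}\times\S^{n-1})$, so $\kappa=0$.
\end{proof}

\section{{\bf Proof of Theorem 1.1}}

Uniqueness is contained in Proposition \ref{P4}. Let now $n\ge2$. Writing
\eqref{nua} with $a=0$ in polar coordinates gives the formula of
\cite[Section 4]{B-D1},
$$
\psi_n(\alpha)=\frac{2^{2-n}}{\Gamma(\frac n2)^2}\int_0^1(1-t^2)^{\frac{n-2}2}
\int_0^\infty\!\!\int_0^\infty e^{-\frac{r^2+r'^2}2+rr't\alpha}\,
(rr')^{n-2}\,dr\,dr'\,dt.
$$
For $|\alpha|<1$, expand $e^{rr't\alpha}$ in a power series. The resulting beta
and gamma integrals, together with the duplication formula, give the absolutely
convergent series
$$
\psi_n(\alpha)=\sum_{k=0}^\infty\frac{g_k\,\alpha^k}{n+k-1},\qquad
g_k=\frac{\sqrt\pi\ \Gamma(\frac{n+k-1}2)}{2\,\Gamma(\frac n2)\,\Gamma(\frac k2+1)}.
$$
We have $g_0=B/2$, $g_1=1$ and $(k+2)g_{k+2}=(n+k-1)g_k$. Hence
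$\sum g_k\alpha^k$ solves
$$
(1-\alpha^2)\,G'=(n-1)\,\alpha G+1,\qquad G(0)=B/2.
$$
So does the function $G$ in \eqref{dens}, and \eqref{dens} follows.

Since $G(\beta)+G(-\beta)=B\,(1-\beta^2)^{-\frac{n-1}2}$,
$$
c_n=\int_{-1}^1\psi_nw\,d\alpha=
\int_0^1\frac{(1-\alpha^2)^{\frac{n-3}2}}{\alpha^{n-1}}
\int_0^\alpha\frac{\beta^{n-2}}{(1-\beta^2)^{\frac{n-1}2}}\,d\beta\,d\alpha.
$$
The substitution $\beta/\sqrt{1-\beta^2}=\tau\alpha/\sqrt{1-\alpha^2}$ turns
this into
$$
c_n=\int_0^1\!\int_0^1\frac{\tau^{n-2}}{1-(1-\tau^2)\alpha^2}\,d\alpha\,d\tau.
$$
With $\tau=1/\cosh u$, the integral in $\alpha$ equals $\tau^{n-2}\,u\coth u$,
while $|d\tau|=\tau\tanh u\,du$. This proves \eqref{mass}.

Finally, put $v=\log\cosh u$, so that
$c_n=\int_0^\infty(u\coth u)\,e^{-(n-1)v}\,dv$. Then \eqref{new} follows from
$$
1+\tfrac23\,v<u\coth u<e^{2v/3},\qquad u>0,
$$
where the second bound is Lazarevi\'c's inequality. To verify both, expand in
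powers of $z=\tanh^2u$. The three expressions become
$$
1+\sum_{k\ge1}\frac{z^k}{3k},\qquad
1+\sum_{k\ge1}\frac{z^k}{2k+1},\qquad
1+\sum_{k\ge1}z^k\prod_{j=0}^{k-1}\frac{j+1/3}{j+1}.
$$
It remains to note that $3k\ge2k+1$ and
$\frac{j+1/3}{j+1}\ge\frac{2j+1}{2j+3}$, with strict inequalities for $k\ge2$
and $j\ge1$. \qed

\section{{\bf From the covariance to independence}}

\begin{proposition}\label{P6}
If $n\ge3$ and $\mu$ has a mixing measure $\nu$, then $\mu$ has property $b)$.
\end{proposition}

\begin{proof}
Put $f_\xi(x)=\chi(\ip\xi x/\ep)$, so that $f_\xi\to1_{H_\xi}$ pointwise as
$\ep\to0$. For orthogonal unit vectors $\xi,\eta$,
$$
\big|\ip{\xi-\ip\xi x\,x}{\eta-\ip\eta y\,y}\big|\le|\ip\xi x|+|\ip\eta y|.
$$
Therefore, if $\eta_1,\dots,\eta_k$ are unit vectors orthogonal to $\xi$ and
$g=f_{\eta_1}\cdots f_{\eta_k}$, then
$$
|\ip{\nabla_\S f_\xi(x)}{\nabla_\S g(y)}|\le\frac C\ep\,\sum_{j=1}^k
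1_{\{|\ip\xi x|\le2\ep,\ |\ip{\eta_j}y|\le2\ep\}}.
$$
Replace $\xi,\eta_j$ by $U\xi,U\eta_j$. By \eqref{rep} and \eqref{small} with
$u=0$,
$$
\E\,|\cov_\mu(f_{U\xi},\,f_{U\eta_1}\cdots f_{U\eta_k})|
\le Ck\,\|\nu\|_{\rm TV}\,\sqrt\ep.
$$
Letting $\ep\to0$, we find that, almost surely, $H_{U\xi}$ is independent of
$H_{U\eta_1}\cap\dots\cap H_{U\eta_k}$. This holds simultaneously for all
finite families taken from a countable dense subset of
$\S^{n-1}\cap\xi^\perp$. These intersections form a $\pi$-system generating the
same $\sigma$-algebra as $\pi_{U\xi}$, and $b)$ follows.
\end{proof}

\section{{\bf Existence of a bounded density}}

In Sections 7--9, $\mu$ is a probability measure on $\S^2$ which has property
$b)$ and is not a point mass. We write
$$
m(\xi)=\mu(H_\xi),\qquad C_\xi=\S^2\cap\xi^\perp.
$$

\begin{lemma}\label{L71}
The measure $\mu$ vanishes on great circles, and $H_\xi$ is independent of
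$\pi_\xi$ for every $\xi$. Moreover, $0<m(\xi)<1$ for almost every $\xi$.
\end{lemma}

\begin{proof}
Call $\xi$ good if $H_\xi$ and $\pi_\xi$ are independent. Suppose first that
$x_0$ is an atom. Only countably many great circles through $x_0$ carry mass
outside $\{\pm x_0\}$. So, for almost every $\xi$, all the mass of the meridian
$\{\pi_\xi=\pi_\xi(x_0)\}$ sits at $x_0$. Conditioning on this meridian gives
$m(\xi)=0$ for almost every $\xi$ with $\ip\xi{x_0}<0$. Countably many such
hemispheres cover $\S^2\setminus\{x_0\}$, so $\mu$ is a point mass, which was
excluded. Thus $\mu$ has no atoms.

Now fix any $\xi$. By continuity, there is $v\in C_\xi$ with
$\mu(C_\xi\cap H_v)=\mu(C_\xi\cap H_{-v})$. For either sign, choose good poles
$\xi_k=\xi\pm v/k+o(1/k)$. Outside a finite set, $\pi_{\xi_k}\to\pi_\xi$ and
the indicators of $H_{\xi_k}$ tend to that of
$$
A_\pm=H_\xi\cup(C_\xi\cap H_{\pm v}).
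$$
Hence each of $A_+$ and $A_-$ is independent of $\pi_\xi$, and in particular of
$H_v$. Since $\mu(A_+)=\mu(A_-)$,
$$
\mu(C_\xi\cap H_v)=\mu(A_+\cap H_v)-\mu(A_-\cap H_v)=0.
$$
It follows that $\mu(C_\xi)=0$ and that $\xi$ is good.

Let $F$ be the support of $\mu$. The zeros of $m$ are the unit vectors in the
convex cone $\{\xi:\ip\xi x\le0\text{ for all }x\in F\}$. Suppose they form a
set of positive measure. Then the cone has an interior point $-e$ with $|e|=1$,
and $\ip ex>0$ on $F$. Let $x_0$ minimize $\ip ex$ over $F$, with minimum
$c\in(0,1)$, and let $\xi$ be the direction of $cx_0-e$. Then
$\ip\xi{x_0}=0$, and $\ip\xi x<0$ on $F\setminus\{x_0\}$. Take $\xi_k\to\xi$
with $\ip{\xi_k}{x_0}>0$. The sets $F\cap H_{\xi_k}$ have positive mass and
shrink to $x_0$. Conditioning on them does not change the law of
$\pi_{\xi_k}$, so this law tends to the point mass at $x_0$. Thus
$\pi_\xi=x_0$ $\mu$-a.e., and $\mu$ is carried by a great circle, a
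contradiction. So $m>0$ a.e., and $m(\xi)=1-m(-\xi)<1$ a.e.
\end{proof}

In particular,
\begin{equation}\label{pair}
\mu(H_\xi\cap H_\eta)=m(\xi)\,m(\eta)\qquad\text{whenever }\xi\perp\eta.
\end{equation}

\begin{lemma}\label{L72}
The measure $\mu$ has a bounded density.
\end{lemma}

\begin{proof}
Fix a unit vector $e_3$, and let $(e_1,e_2)$ be a uniformly rotated orthonormal
basis of $e_3^\perp$. The symbol $\E$ refers to this rotation. Put
$x_i=\ip x{e_i}$ and, for $\ep>0$,
$$
d(x)=\frac{\sqrt{x_1^2+x_2^2}}{|x_3|},\qquad N(\ep)=\mu\{d<\ep\},\qquad
T_i=\{|x_i|<\ep|x_3|\}\quad(i=1,2).
$$
For $\alpha,\beta\in\{\pm\ep\}$, consider the hemispheres
$A_\alpha=\{x_1+\alpha x_3>0\}$ and $B_\beta=\{x_2+\beta x_3>0\}$. By
\eqref{pair}, $A_\alpha$ is independent of
$\{x_2+\beta x_3-\alpha\beta x_1>0\}$. Hence
$$
|\cov_\mu(1_{A_\alpha},1_{B_\beta})|\le\mu\{|x_2+\beta x_3|\le\ep^2|x_1|\}.
$$
The set on the right does not contain $\pm e_3$. For any other fixed $x$, the
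polar angle $\theta$ of $(x_1,x_2)$ is uniform. Up to a null set, $x$ belongs
to this set when $\theta$ lies in the symmetric difference of two arcs
$\{\sin\theta\pm\ep^2\cos\theta>c\}$. These arcs differ by a rotation through
$2\arctan\ep^2$, so the event has probability at most $\ep^2$. Thus
$\E\,|\cov_\mu(1_{A_\alpha},1_{B_\beta})|\le\ep^2$.

We have $1_{A_\ep}-1_{A_{-\ep}}={\rm sign}(x_3)\,1_{T_1}$ and
$1_{B_\ep}-1_{B_{-\ep}}={\rm sign}(x_3)\,1_{T_2}$ $\mu$-a.e. Taking the
covariance of these two functions, we get
$$
N(\ep)\le\mu(T_1\cap T_2)\le\mu(T_1)\,\mu(T_2)+\delta,
\qquad\delta\ge0,\quad\E\,\delta\le4\ep^2.
$$
So $\sqrt{N(\ep)}\le\frac12(\mu(T_1)+\mu(T_2))+\sqrt\delta$. Since
$\E\,\mu(T_i)\le\int\min\{1,\ep/d\}\,d\mu$, averaging gives
\begin{equation}\label{NJ}
\sqrt{N(\ep)}\le\ep J(\ep),\qquad
J(\ep)=2+\int\frac{d\mu}{\max\{d,\ep\}}=2+\int_\ep^\infty\frac{N(t)}{t^2}\,dt.
\end{equation}
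Therefore $-J'\le J^2$, that is, $(1/J)'\le1$ a.e.

As $\mu$ has no atoms and the sphere is compact,
$\ep J(\ep)\le2\ep+\sqrt\ep+N(\sqrt\ep)$ tends to zero uniformly in $e_3$.
Choose $\ep_0$, independent of $e_3$, with $\ep_0J(\ep_0)\le\frac12$. For
$\ep<\ep_0$ we obtain
$$
1/J(\ep)\ge1/J(\ep_0)-\ep_0\ge\ep_0,
$$
and \eqref{NJ} gives $N(\ep)\le(\ep/\ep_0)^2$. So the mass of every small cap
is at most a fixed multiple of its area, which proves the lemma.
\end{proof}

\section{{\bf Differentiation along rotations}}

Let $p$ be the density of $\mu$ with respect to area. We work with functions of
an orthonormal frame $(e_1,e_2,e_3)\in O(3)$. Equalities are understood almost
everywhere, and $(i,j,k)$ is an arbitrary permutation of $(1,2,3)$. Let
$R_{ij}=-R_{ji}$ denote the derivative at $t=0$ along the rotation
$$
e_i\mapsto e_i\cos t+e_j\sin t,\qquad e_j\mapsto e_j\cos t-e_i\sin t,
\qquad e_k\mapsto e_k,
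$$
in the sense of distributions. If $u$ and $R_{ij}u$ are bounded, then $u$ has a
version which is Lipschitz on almost every orbit of this rotation. The product
rule therefore applies to such functions.

A function annihilated by $R_{jk}$ and even in $e_k$ depends only on $e_i$. A
function annihilated by all the $R_{ij}$ and even in one of the vectors is
constant. In particular, a function which can be written as a function of $e_i$
alone for each $i=1,2,3$ is constant.

Write $x_i=\ip x{e_i}$, $H_i=H_{e_i}$, $C_i=C_{e_i}$ and $m_i=m(e_i)$.
Integrating with respect to arc length, define the bounded functions
$$
b_{ij}=\int_{C_i}x_j\,p,\qquad h_{ij}=\int_{C_i\cap H_j}x_j\,p,\qquad
l_{ij}=\int_{C_i\cap H_j\cap H_k}x_j\,p.
$$
For any bounded density,
\begin{gather}
R_{ij}m_i=b_{ij},\qquad R_{ij}\,\mu(H_i\cap H_j)=h_{ij}-h_{ji},\label{d1}\\
R_{jk}b_{ij}=b_{ik},\qquad R_{jk}h_{ij}=\int_{C_i\cap H_j}x_k\,p,\qquad
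R_{jk}l_{ij}=l_{ik}-p(e_j).\label{d2}
\end{gather}
Indeed, let $p$ be smooth. Under the rotation defining $R_{ij}$, the boundaries
of $H_i$ and $H_j$ move outward with speeds $x_j$ and $-x_i$, which gives
\eqref{d1}. For \eqref{d2}, differentiate the integral of
$p(e_j\cos\theta+e_k\sin\theta)\cos(\theta-t)$ over the whole circle, over
$|\theta-t|<\frac\pi2$, and over $0<\theta-t<\frac\pi2$. All the functions
involved depend linearly and continuously on $p\in L^1(\S^2)$ as elements of
$L^1(O(3))$, so the identities extend by approximation.

Now introduce
\begin{equation}\label{S}
S_{ij}=h_{ij}-m_jb_{ij}=\int_{C_i}\big((1-m_j)\,x_j^++m_j\,x_j^-\big)\,p,
\end{equation}
which is non-negative and even in each of $e_1,e_2,e_3$. Also put
$$
q(x)=p(x)+p(-x),\qquad r(x)=p(x)-m(x)\,q(x).
$$
The function $r$ is odd.

\begin{lemma}\label{L8}
We have
\begin{gather}
S_{ij}=S_{ji},\qquad R_{jk}S_{ij}=-b_{ij}b_{jk},\label{e1}\\
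q(e_j)=S_{ik}+b_{ij}b_{kj},\qquad r(e_j)=b_{kj}S_{ij}=b_{ij}S_{kj}.\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
Apply $R_{ij}$ to $\mu(H_i\cap H_j)=m_im_j$. By \eqref{d1}, we get
$h_{ij}-h_{ji}=m_jb_{ij}-m_ib_{ji}$, that is, $S_{ij}=S_{ji}$.

Take $e_k$ as a pole. On the meridian $C_i\cap H_j$, the cosine of the latitude
is $x_j$. So $h_{ij}$ is the density of the longitude at the point $e_j$, and
$l_{ij}$ is the same density for the restriction of $\mu$ to $H_k$.
Independence means that
\begin{equation}\label{ind}
l_{ij}=m_kh_{ij}.
\end{equation}
From $l_{ik}=m_jh_{ik}$ subtract the same equality with $-e_k$ in place of
$e_k$. By \eqref{d2}, the result is
$$
R_{jk}h_{ij}=m_jb_{ik}.
$$
Since $R_{jk}(m_jb_{ij})=b_{jk}b_{ij}+m_jb_{ik}$, this completes \eqref{e1}.

Next, use \eqref{ind} in the last identity of \eqref{d2}, noting that
$R_{jk}m_k=-b_{kj}$:
\begin{align*}
p(e_j)&=m_jh_{ik}-R_{jk}(m_kh_{ij})=m_jh_{ik}+b_{kj}h_{ij}-m_km_jb_{ik}\\
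&=m_j\,(S_{ik}+b_{ij}b_{kj})+b_{kj}S_{ij}.
\end{align*}
Changing the sign of $e_j$ gives
$$
p(-e_j)=(1-m_j)(S_{ik}+b_{ij}b_{kj})-b_{kj}S_{ij}.
$$
These two equalities yield the formula for $q(e_j)$ and the first formula for
$r(e_j)$. The second follows by interchanging $i$ and $k$.
\end{proof}

\section{{\bf Proof of Theorem 1.2 for $n=3$}}

A point mass has the mixing measure $0$. In view of Propositions \ref{P2},
\ref{P4} and \ref{P6}, only $b)\Rightarrow c)$ remains to be proved, in any
dimension. For $n=3$ we do this by solving \eqref{e1}--\eqref{e2}.

\begin{lemma}\label{L9}
There are a positive even function $F$ on $\S^2$ and a constant $D>0$ such that
$S_{jk}=F(e_i)$ and $F(e_1)F(e_2)F(e_3)=D$.
\end{lemma}

\begin{proof}
Since $0<m_j<1$ a.e., \eqref{S} shows that $S_{ij}>0$ exactly when
$\int_{C_i}p>0$. As $S_{ij}=S_{ji}$, the indicator of the event
$\int_{C_i}p>0$ does not depend on $i$. It is therefore constant, and it equals
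$1$ because $p$ is a probability density. Thus all the $S_{ij}$ are positive.

By \eqref{e2},
$$
S_{12}S_{13}S_{23}=S_{ij}S_{kj}\,\big(q(e_j)-b_{ij}b_{kj}\big)
=S_{ij}S_{kj}\,q(e_j)-r(e_j)^2.
$$
We claim that the product $S_{ji}S_{jk}$ depends only on $e_j$. By \eqref{e1},
$$
R_{ik}(S_{ji}S_{jk})=-b_{ji}b_{ik}S_{jk}+b_{jk}b_{ki}S_{ji}.
$$
By \eqref{e2}, $b_{ik}S_{jk}=r(e_k)=b_{jk}S_{ik}$ and
$b_{ki}S_{ji}=r(e_i)=b_{ji}S_{ik}$. So the two terms cancel, and the claim
follows.

Hence $S_{12}S_{13}S_{23}$ is a function of $e_j$ alone for each $j$, and is a
constant $D>0$. Then $S_{ik}=D/(S_{ji}S_{jk})$ is an even function of $e_j$
alone. This function is the same for all $j$, as one sees by permuting the
frame.
\end{proof}

By \eqref{e2}, $r(e_j)=F(e_i)\,b_{ij}$, so \eqref{d2} gives
$R_{jk}\,r(e_j)=r(e_k)$. Consequently the vector
$r(e_1)e_1+r(e_2)e_2+r(e_3)e_3$ is annihilated by all the $R_{jk}$. It is also
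even in each $e_j$, so it is constant. Denote it by $\sqrt D\,a$, and put
$a_j=\ip a{e_j}$. Then
\begin{equation}\label{rb}
r(e_j)=\sqrt D\,a_j,\qquad b_{ij}=\sqrt D\,a_j/F(e_i).
\end{equation}
Now \eqref{e1} and Lemma \ref{L9} give
$$
R_{kj}F(e_k)=b_{ij}b_{jk}=\frac{D\,a_ja_k}{F(e_i)F(e_j)}=a_ja_k\,F(e_k).
$$
Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function, and write $\varphi_j=\varphi(a_j)$. Since $R_{kj}a_k=a_j$, the
function $F(e_k)\varphi_k$ is annihilated by all the rotations, so it is
constant. The product $\varphi_1\varphi_2\varphi_3$ is constant as well. Hence
$F(e_k)=\lambda^2\varphi_i\varphi_j$ for some $\lambda>0$, and
$\sqrt D=\lambda^3\varphi_1\varphi_2\varphi_3$. From \eqref{rb} and \eqref{e2},
$$
r(e_j)=\lambda^3a_j\,\varphi_1\varphi_2\varphi_3,\qquad
b_{ij}=\lambda a_j\varphi_i,\qquad
q(e_j)=\lambda^2(1+a_j^2)\,\varphi_i\varphi_k.
$$

On the other hand, the density of $\rho_a$ with respect to area is
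$$
p_a(e_j)=\varphi_i\varphi_k\int_0^\infty t^2\varphi(t-a_j)\,dt
=\varphi_i\varphi_k\,\big[(1+a_j^2)\,\Phi(a_j)+a_j\varphi_j\big].
$$
Thus $q(x)=\lambda^2(p_a(x)+p_a(-x))$, and integration over the sphere gives
$\lambda=1$. By \eqref{d1}, $m_i-\Phi(a_i)$ is now annihilated by all the
rotations. It is a constant which is odd in $e_i$, so it vanishes. We conclude
that $p=mq+r=p_a$. \qed

\section{{\bf Proof of Theorem 1.2 for $n\ge4$}}

Let $\mu$ have property $b)$ and not be a point mass. As before, put
$m(\xi)=\mu(H_\xi)$. For almost every three-dimensional subspace $E$ we have
$\mu(E^\perp)=0$. So the law $\mu_E$ of $P_Ex/|P_Ex|$ under $\mu$ is well
defined, where $P_E$ is the orthogonal projection.

For $\xi\in E$, the longitude of $P_Ex/|P_Ex|$ is a function of $\pi_\xi(x)$.
By Fubini's theorem, $\mu_E$ therefore has property $b)$ for almost every $E$.
Also, for almost every $E$, the map $P_E$ is injective on the span of two given
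points of the support of $\mu$, so $\mu_E$ is not a point mass. By Section 9,
$\mu_E$ is the projected normal distribution in $E$ with some parameter
$a_E\in E$. In particular, the function
$$
L(\xi)=|\xi|\,\Phi^{-1}\big(m(\xi/|\xi|)\big),\qquad L(0)=0,
$$
equals $\ip{a_E}\xi$ everywhere on $E$.

It follows that $L$ is linear on almost every two-dimensional subspace. Let
$\xi_1,\dots,\xi_n$ be independent standard normal vectors, and fix non-zero
numbers $t_1,\dots,t_n$. For each $k\ge2$, the vectors $\sum_{j<k}t_j\xi_j$ and
$\xi_k$ span a uniformly distributed plane. By induction,
$$
L(t_1\xi_1+\dots+t_n\xi_n)=t_1L(\xi_1)+\dots+t_nL(\xi_n)\quad\text{a.s.}
$$
By Fubini's theorem, there is a basis $\xi_1,\dots,\xi_n$ for which this holds
for almost all $t\in\R^n$. Thus $L(\xi)=\ip a\xi$ a.e.\ for some $a\in\R^n$.
Hence $a_E=P_Ea$, that is, $\mu_E=(\rho_a)_E$ for almost every $E$.

For $\xi,\eta\in E$, the law of $\ip\eta x/|\ip\xi x|$ is determined by
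$\mu_E$. So we may fix $\xi$ with $\mu(\xi^\perp)=0$ such that this law is the
same under $\mu$ and $\rho_a$ for almost every $\eta\in\R^n$. By the continuity
of characteristic functions, the vector $x/|\ip\xi x|$ has the same law under
$\mu$ and $\rho_a$. Its direction is $x$, so $\mu=\rho_a$. \qed

\begin{proof}[Proof of Corollary \ref{C}]
By Theorem \ref{T2}, $\mu=\rho_a$ and its mixing measure is $\nu^a$.
Proposition \ref{P2} then forces $a=0$.
\end{proof}

\section{{\bf Covariance representations on the circle}}

Identify $\S^1$ with $\R/2\pi{\mathbb Z}$. As in \cite[Section 18]{B-D1},
\eqref{rep} becomes
\begin{equation}\label{circ}
\cov_\mu(u,v)=\iint u'(t)\,v'(s)\cos(t-s)\,d\nu(t,s)
\end{equation}
for smooth periodic functions $u,v$. Besides the singular perturbations found
in \cite{B-D1}, one may add to $\nu$ any multiple of $\cos(t+s)\,dt\,ds$,
because $2\cos(t-s)\cos(t+s)=\cos2t+\cos2s$. This measure has zero marginals,
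and $\psi_2$ is bounded away from zero. So uniqueness for $\sigma_1$ fails even
among positive, absolutely continuous measures with prescribed marginals.

The question of existence still has a complete answer. Let $D_j(t)$ be the
$\mu$-mass of the arc $(t+\frac{j\pi}2,\,t+\frac{(j+1)\pi}2]$, $j=0,1,2,3$.
Property $b)$ now reads
\begin{equation}\label{quad}
D_0(t)D_2(t)=D_1(t)D_3(t)\qquad\text{for almost all }t.
\end{equation}

\begin{proposition}
A probability measure on the circle has a mixing measure if and only if it
satisfies \eqref{quad}. In particular, every probability measure invariant
under the rotation by $\pi/2$ has one.
\end{proposition}

\begin{proof}
Assume \eqref{circ}, and let $Q(t,s)$ be the covariance of the indicators of
$(t,t+\pi]$ and $(s,s+\pi]$. For a smooth periodic $\phi$, the function
$u=\int\phi(t)\,1_{(t,t+\pi]}\,dt$ has derivative $\phi(t)-\phi(t-\pi)$.
Applying \eqref{circ} to two such functions gives
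$$
Q(t,s)\,dt\,ds=\cos(t-s)\,d\tilde\nu(t,s),
$$
where $\tilde\nu$ is the sum of the four translates of $\nu$ by
$\{0,\pi\}^2$. So $Q(t,s)/\cos(t-s)$ is integrable. The function
$h\mapsto\int|Q(t,t+h)|\,dt$ is continuous, and must therefore vanish at
$h=\frac\pi2$. Since $Q(t,t+\frac\pi2)=D_1D_3-D_0D_2$, we get \eqref{quad}.

For the converse, we modify H\"offding's kernel by functions of one variable,
following \cite{B-D2}. H\"offding's identity states that
$$
\cov_\mu(u,v)=\iint u'(t)\,v'(s)\,\big(F(t\wedge s)-F(t)F(s)\big)\,dt\,ds,
$$
where $F(t)=\mu((0,t])$, $0\le t\le2\pi$. Let $V(t,s)=\frac12D(1-D)$, where $D$
is the mass of the arc $(t,s]$; this function is symmetric. The kernel above
differs from $-V$ by a function of $t$ plus a function of $s$. Such terms
contribute nothing when $u$ and $v$ are periodic. Put
$V_j=\frac12D_j(1-D_j)$ and
$$
b=\tfrac18\,(3V_0-V_1-V_2+3V_3),\qquad K(t,s)=b(t)+b(s)-V(t,s).
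$$
Then $\cov_\mu(u,v)=\iint u'(t)v'(s)K(t,s)\,dt\,ds$, and
$$
K\big(t,t+\tfrac\pi2\big)=-\tfrac14\,(V_0-V_1+V_2-V_3)
=-\tfrac14\,(D_0D_2-D_1D_3).
$$
By \eqref{quad} and the symmetry of $K$, the function
$h\mapsto\int|K(t,t+h)|\,dt$ vanishes at $h=\pm\frac\pi2$. It is Lipschitz,
because $\int\mu((t+h,t+h'])\,dt=h'-h$ for $0<h'-h<2\pi$. Hence
$K(t,s)/\cos(t-s)$ is integrable, and it is the density of a mixing measure.

For the last assertion, note that the invariance makes every $D_j$ equal
to~$\frac14$.
\end{proof}

\end{document}
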